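\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=.9in, bottom=.9in, left=.80in, right=.80in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Asymptotically Optimal Combinatorial Batch Codes\\ for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A combinatorial batch code (CBC) places copies of $n$ items on $m$ servers so that any $k$ items can be read from $k$ different servers. Let $N(n,k,m)$ be the least possible number of copies in total. A counting bound of Bhattacharya, Ruj and Roy gives $N(n,k,m)>n(s-1)$ for an explicit integer $s=s(n,k,m)$. Silberstein and G\'al proved that the counting bound is attained for $(n,k,m)=(q^2+q-1,q^2-q-1,q^2-q)$, where $q$ is a prime power.

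We prove that $N(n,k,m)\le n(s+O(\sqrt{s\log s}))$ for all parameters, and that this error term is best possible. So the counting bound is always tight up to an absolute constant factor, and the factor tends to $1$ as $s$ grows. We also determine $N(n,m-1,m)$ exactly for all $n\le m+(2-o(1))\sqrt m$, a range which ends at the parameters of Silberstein and G\'al, and we find new exact values for every $m-k\geq 1$. Finally, their formula holds for an integer $q$ if and only if there is a projective plane of order $q$.
\end{abstract}

\section{Introduction}

Batch codes were defined by Ishai, Kushilevitz, Ostrovsky and Sahai~\cite{IKOS} as a way to spread the load of simultaneous requests over several servers. This paper is about the codes that use replication only, with at most one item read from each server.

{\bf Combinatorial Batch Codes:}
Following Paterson, Stinson and Wei~\cite{PSW}, an $(n,N,k,m)$-CBC assigns a set of items to each of $m$ servers. There are $n$ items, the sizes of the sets add up to $N$, and any $k$ items can be matched to $k$ distinct servers that store them. The least possible $N$ is denoted by $N(n,k,m)$, and a code that attains it is \emph{optimal}. To exclude trivial cases, we assume throughout that $2\le k\le m<n$.

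For $1\le c\le k-1$ put
\[
U_c=\frac{(k-1)\binom mc}{\binom{k-1}{c}}.
\]
Let $s$ be the least integer with $n\le U_s$, and let $s=k$ if $n>U_{k-1}$. Since $U_1=m$, we have $s\ge2$. Bhattacharya, Ruj and Roy~\cite{BRR} proved for $s<k$ that
\begin{equation}\label{eq:BRR}
N(n,k,m)\ \ge\ B(n,k,m):=ns-\left\lfloor\frac{(k-s)(U_s-n)}{m-k+1}\right\rfloor .
\end{equation}
For $s=k$ we set $B(n,k,m)=kn-U_{k-1}$, which equals $N(n,k,m)$ by~\cite{PSW}. The table lists the main cases in which $N(n,k,m)$ is known. See also the list in~\cite{ZYS}, and~\cite{SJZ} for some values with $n=m+3$ and small $k$.

\begin{center}
\begin{tabular}{|l|l|}
\hline
parameters & references\\ \hline\hline
$k=m$ & \cite{PSW}\\ \hline
$k\le4$ & \cite{PSW,BT1}\\ \hline
$n=m+1$ and $n=m+2$ & \cite{PSW,BKMS,BT1}\\ \hline
$n\ge\binom m{k-2}$, and some $n$ in an interval below $\binom m{k-2}$ & \cite{PSW,BRR,BT2}\\ \hline
$(n,k,m)=(q^2+q-1,\,q^2-q-1,\,q^2-q)$, $q\geq 3$ a prime power & \cite{SG}\\ \hline
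\end{tabular}
\end{center}

The last row is the main non-uniform result of Silberstein and G\'al~\cite{SG}. They used transversal designs to show that~\eqref{eq:BRR} is attained there, with $s=q$ and $N=q^3-q$. They also pointed out that in general even the order of magnitude of $N(n,k,m)$ was unknown.

{\bf Uniform Combinatorial Batch Codes:}
A CBC is \emph{$c$-uniform} if every item has exactly $c$ copies. For $c<k$ such a code satisfies $n\le U_c$~\cite{PSW}, and two families with $c\sim\sqrt k$ and $n=\lfloor U_c\rfloor$ appear in~\cite{SG}. Random constructions for fixed $c$ and $k$ were given in~\cite{PSW} and improved by Shangguan and Tamo~\cite{ST}.

Uniform CBCs are bipartite expanders~\cite{IKOS}, and they are closely related to dispersers. Radhakrishnan and Ta-Shma~\cite{RT} found the optimal degree of dispersers up to constant factors in a wide range. Alev and First~\cite{AF} recently improved the lower bounds for dispersers when the sets considered contain a constant fraction of the vertices. In a CBC, a set of $k$ items must reach $k$ servers even when $k$ and $n$ are both very close to $m$.

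{\bf Our results:}
We show that~\eqref{eq:BRR} is asymptotically tight, with no restriction on the parameters, and we find the order of its largest error.
\begin{itemize}
\item There is an absolute constant $C$ such that, for all $n$, $k$ and $m$,
\[
n(s-1)<B(n,k,m)\le N(n,k,m)\le n\bigl(s+C\sqrt{s\ln s}\bigr).
\]
The upper bound is achieved by uniform codes (Theorem~\ref{thm:upper}).
\item For every large $s$ there are parameters with $N(n,k,m)\ge n\bigl(s+\frac1{400}\sqrt{s\ln s}\bigr)$ (Theorem~\ref{thm:gap}).
\end{itemize}
We also extend the exact result of~\cite{SG}. Write $n=m+a$. Their parameters have $k=m-1$, $a=2q-1$ and $m=(a^2-1)/4$.
\begin{itemize}
\item For all $a\ge2$ and $m\ge a^2/4+O(a^{1.525})$ (Theorem~\ref{thm:exact}),
\[
N(m+a,m-1,m)=\begin{cases}\frac{a+3}{2}\,m&\text{if $a$ is odd,}\\[3pt]
\frac{a+4}{2}\,m-\left\lfloor\frac{2(m+a)}{a+2}\right\rfloor&\text{if $a$ is even.}\end{cases}
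\]
\item For all $d\ge2$, $r\ge3$ and $m\ge(4r)^{3d}$, we have $N(m+d(r-2)+1,\,m-d+1,\,m)=rm$ (Theorem~\ref{thm:alld}).
\item The formula for $a=2q-1$ fails when $a<m<(a^2-1)/4$. At $m=(a^2-1)/4$ it holds if and only if a projective plane of order $q$ exists (Theorem~\ref{thm:plane}).
\end{itemize}
By the last statement, an exact formula for all parameters would decide the existence of finite projective planes. We do not obtain one. When $s$ is bounded, our general result gives $N(n,k,m)$ only up to a constant factor. The codes of Theorem~\ref{thm:upper} are random, as in~\cite{PSW,RT}, whereas the optimal codes are deterministic.

Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:asym} proves the bounds for general parameters, and Section~\ref{sec:exact} proves the exact results.

\section{Preliminaries}\label{sec:prelim}

We write
\[
a=n-m,\qquad d=m-k+1 .
\]
The \emph{load} of a server is the number of items it stores. For a set $T$ of servers, $\Gamma(T)$ is the set of items stored on at least one server of $T$. We say that $T$ \emph{covers} these items. An item lies \emph{inside} a set $S$ of servers if all its copies are in $S$.

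The first condition below is the usual form of Hall's theorem for CBCs~\cite{PSW,BRR}. The second follows by taking complements, as was done for $d=1$ in~\cite{DSDY}.

\begin{lemma}\label{lm:hall}
Each of the following conditions characterizes CBCs.
\begin{enumerate}
\item At most $|S|$ items lie inside $S$, for every set $S$ of at most $k-1$ servers.
\item $|\Gamma(T)|\ge a+|T|$ for every set $T$ of at least $d$ servers.
\end{enumerate}
\end{lemma}

Adding copies preserves these conditions. Storing each item on any $k$ servers always gives a CBC.

\begin{lemma}\label{lm:s}
We have $n(s-1)<B(n,k,m)\le ns$ and $s\le1+\lceil a/d\rceil$. If $s<k$, then
\begin{equation}\label{eq:s}
\frac{a+d}{d}\le\frac{ns}{m}.
\end{equation}
In particular, if $s<k$ and $n>2m$, then $m/d<2s$.
\end{lemma}
\begin{proof}
The first claim is clear for $s=k$. For $s<k$ we have $U_s-U_{s-1}=dU_{s-1}/(k-s)$ and $U_{s-1}<n\le U_s$. So the term subtracted in~\eqref{eq:BRR} lies in $[0,n)$.

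For $c<k$ we have $U_c\ge m(m/(k-1))^{c-1}\ge m+(c-1)d$, which gives the second claim.

A random $s$-set of servers avoids a fixed $d$-set with probability $\binom{k-1}{s}/\binom ms\ge1-sd/m$. Hence $n\le U_s$ implies $n(1-sd/m)\le m-d$, which is~\eqref{eq:s}. If $n>2m$, then $a>n/2$, and~\eqref{eq:s} gives $m/d\le ns/a<2s$.
\end{proof}

We use the following Chernoff bounds. If $Z$ is binomial with $n$ trials and mean $\mu$, and $j>\mu$ is an integer, then
\begin{equation}\label{eq:chernoff}
\Pr[Z\ge j]\le\Bigl(\frac{e\mu}{j}\Bigr)^{j},\qquad
\Pr[Z\ge j]\le\exp\Bigl(-\frac{(j-\mu)^2}{2\min\{j,\,n-\mu\}}\Bigr).
\end{equation}
The second inequality combines the upper tail bound for $Z$ with the lower tail bound for $n-Z$.

A \emph{transversal design} $\mathrm{TD}(q-1,q)$ has $q-1$ disjoint groups of $q$ points each. Its blocks take one point from each group, and two points in different groups lie in exactly one block. It is equivalent to $q-3$ mutually orthogonal Latin squares of order $q$, and it exists whenever a projective plane of order $q$ does. We need three further known results.

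\begin{theorem}[Shrikhande~\cite{Shr}]\label{thm:shr}
If $q>4$ and a $\mathrm{TD}(q-1,q)$ exists, then a projective plane of order $q$ exists.
\end{theorem}

\begin{theorem}[Baker, Harman and Pintz~\cite{BHP}]\label{thm:bhp}
For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{theorem}

\begin{theorem}[Vinh~\cite{Vinh}]\label{thm:vinh}
A set $P$ of points and a set $\Lambda$ of lines in $\F_p^2$ have at most $|P||\Lambda|/p+\sqrt{p|P||\Lambda|}$ incidences.
\end{theorem}

\section{Construction of Asymptotically Optimal CBCs}\label{sec:asym}

\subsection{Codes for All Parameters}

We use two random constructions. The first suffices when $m/d$ is at most a power of $s$. For larger $m/d$ its loads fluctuate too much, and the second construction is used to handle small sets of servers.

\medskip
\textbf{Construction I:}
Let $\ell=\ln(em/d)$, $\Delta=\lceil25\sqrt{s\ell}+600\ell\rceil$ and $c=\min\{k,s+\Delta\}$. Store each item on a uniformly random set of $c$ servers, independently of the other items.

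\begin{lemma}\label{lm:I}
With positive probability, Construction I is a CBC.
\end{lemma}
\begin{proof}
We may assume $c=s+\Delta<k$. No item lies inside a set of fewer than $c$ servers. Fix a set $S$ of $j$ servers, $c\le j\le k-1$, and put $t=m-j\ge d$. The number $Z$ of items inside $S$ is binomial with mean $\mu=n\binom jc/\binom mc$. We claim that
\begin{equation}\label{eq:goal}
\Pr[Z\ge j]\le\binom mj^{-3}.
\end{equation}
This suffices by Lemma~\ref{lm:hall}, because $\sum_{j=1}^{m-1}\binom mj^{-2}<1$.

The ratio $\binom js/j$ is nondecreasing in $j$, so $n\le U_s$ implies $n\binom js/\binom ms\le j$. Therefore
\[
\mu\le j(j/m)^{\Delta}=je^{-x},\qquad\text{where } x=\Delta\ln(m/j).
\]
If $j>m/2$, then
\begin{equation}\label{eq:half}
jx\ge\Delta jt/m\ge\Delta t/2,\qquad \ln\binom mj\le t\ln(em/t)\le t\ell .
\end{equation}

\textbf{Case $x\ge2$.} By~\eqref{eq:chernoff}, $\Pr[Z\ge j]\le e^{-j(x-1)}\le e^{-jx/2}$. If $j\le m/2$, then $\ln\binom mj\le3j\ln(m/j)$, and~\eqref{eq:goal} follows from $\Delta\ge18$. If $j>m/2$, it follows from~\eqref{eq:half} and $\Delta\ge12\ell$.

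\textbf{Case $x<2$.} Since $\Delta\ge600$, we have $j>m/2$. Thus
\[
j-\mu\ge j(1-e^{-x})\ge0.4jx\ge\Delta t/5 .
\]
If $n\le2m$, then $n-\mu\le nct/m\le2ct$. If $n>2m$, then $j\le m<2sd\le2ct$ by Lemma~\ref{lm:s}. In both cases~\eqref{eq:chernoff} gives
\[
\Pr[Z\ge j]\le\exp\bigl(-\Delta^2t/(100c)\bigr).
\]
We have $\Delta^2\ge600s\ell$ and $\Delta^2\ge600\Delta\ell$, so $\Delta^2\ge300c\ell$. The probability is therefore at most $e^{-3t\ell}$, and~\eqref{eq:goal} follows from~\eqref{eq:half}.
\end{proof}

\textbf{Construction II:}
Suppose that $s<k$ and $m/d>(8s)^5$. Let $r=\lceil a/d\rceil+11$. Choose independent uniformly random injections $f_1,\ldots,f_r$ from the servers to the items. Server $v$ stores $f_1(v),\ldots,f_r(v)$.

\begin{lemma}\label{lm:II}
In Construction II we have $a\le2sd$, and each item has at most $s+12$ copies. With positive probability, $|\Gamma(T)|\ge a+|T|$ for all $T$ with $d\le|T|\le m/(8s)^4$.
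\end{lemma}
\begin{proof}
Lemma~\ref{lm:s} gives $n\le2m$, and then $a\le2sd$. Each item has at most $r$ copies, and by~\eqref{eq:s},
\[
r\le ns/m+11\le s+2s^2d/m+11\le s+12\le8s .
\]
Fix $T$ of size $t$ in the given range, and reveal the $rt$ values $f_i(v)$, $v\in T$, one at a time. Given the earlier values, each is uniform on at least $n-t\ge m/2$ items. So it repeats an earlier value with conditional probability at most $2rt/m$.

Since $rt\ge a+11t$, the event $|\Gamma(T)|<a+t$ requires at least $10t$ repetitions. Its probability is at most
\[
\binom{rt}{10t}\Bigl(\frac{2rt}{m}\Bigr)^{10t}\le\Bigl(\frac{r^2t}{m}\Bigr)^{10t}\le\Bigl(\frac tm\Bigr)^{5t},
\]
where we used $t/m\le r^{-4}$. There are at most $(em/t)^t$ sets of size $t$. The failure probability is thus at most $\sum_t(e(t/m)^4)^t<1$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for all $2\le k\le m<n$ there is a $c$-uniform $(n,cn,k,m)$-CBC with $c\le s+C\sqrt{s\ln s}$. Consequently,
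\[
1\le\frac{N(n,k,m)}{B(n,k,m)}\le1+O\Bigl(\sqrt{\frac{\ln s}{s}}\Bigr).
\]
\end{theorem}
\begin{proof}
If $s=k$, take $c=k$. If $m/d\le(8s)^5$, then $\ell=O(\ln s)$ and Lemma~\ref{lm:I} applies.

Otherwise let $d'=\lfloor m/(8s)^4\rfloor$, so that $d'\ge8sd\ge a$. Apply Lemma~\ref{lm:I} with batch size $k'=m-d'+1$. For these parameters $s$ is replaced by $2$, by Lemma~\ref{lm:s}, and $\ell$ is replaced by $\ln(em/d')=O(\ln s)$. We obtain an assignment with $O(\ln s)$ copies of each item in which $|\Gamma(T)|\ge a+|T|$ whenever $|T|\ge d'$.

The union of this assignment with the one from Lemma~\ref{lm:II} is a CBC with batch size $k$. Each item has at most $s+O(\ln s)$ copies, and we add copies to make the code uniform. The last claim follows from Lemma~\ref{lm:s}.
\end{proof}

\subsection{Optimality of the Error Term}

We now show that no code, uniform or not, can avoid the term $\sqrt{s\ln s}$ in general. The counting bound corresponds to choosing $d$ servers at random. We choose them in two rounds instead, and the second round favors servers whose items are already well covered. A standard change of measure lets us do this with no assumption on the structure of the code.

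\begin{theorem}\label{thm:gap}
Let $\sigma$ be a sufficiently large integer, and let $m$ be even and sufficiently large in terms of $\sigma$. Put $n=\lceil em\rceil$ and $k=m+1-\lfloor m/\sigma\rfloor$. Then $s=\sigma+1$ and
\[
N(n,k,m)\ge n\Bigl(s+\frac{\sqrt{s\ln s}}{400}\Bigr).
\]
\end{theorem}
\begin{proof}
For fixed $c$, the ratio $U_c/m$ tends to $(1-1/\sigma)^{1-c}$ as $m\to\infty$. Since $(1-1/\sigma)^{1-\sigma}<e<(1-1/\sigma)^{-\sigma}$, we get $s=\sigma+1$. Put
\[
\eta=\frac1{10}\sqrt{\frac{\ln\sigma}{\sigma}},\qquad\theta=\frac{\eta}{32},\qquad\delta=\frac{1+\theta}{\sigma}.
\]
Since $\sigma\theta=\sqrt{\sigma\ln\sigma}/320$, it suffices to rule out a CBC with $N\le n\sigma(1+\theta)$. Suppose that one exists.

Let $V$ consist of the $m/2$ servers of smallest load. Their loads are at most $2N/m\le6\sigma$ and add up to at most $N/2$. Let $A_i$ be the set of servers in $V$ that store item $i$, and let $x_i=\delta|A_i|$. Then
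\begin{equation}\label{eq:mean}
\frac1n\sum_ix_i\le\frac{(1+\theta)^2}{2}.
\end{equation}
Call item $i$ \emph{good} if $x_i\le2$. For $v\in V$, let $B_v$ be the union of the sets $A_i$ over all good items $i$ stored on $v$. Then $|B_v|\le12\sigma^2$, and $u\in B_v$ if and only if $v\in B_u$.

Let $Z_u$, $u\in V$, be independent Poisson variables with mean $\delta$, and set
\[
w_v=\prod_{u\in B_v}(1+\eta)^{Z_u}e^{-\eta\delta}.
\]
Each factor has mean $1$ and second moment $e^{\delta\eta^2}$. Hence
\[
\E w_v=1,\qquad\E w_v^2=e^{\delta\eta^2|B_v|}\le\sigma^{1/4},\qquad\E[Z_vw_v]\le\delta(1+\eta).
\]
Given all the $Z_u$, let $Z'_v$, $v\in V$, be independent Poisson variables with means $\delta w_v$. Put $Y_v=Z_v+Z'_v$ and $T=\{v\in V:Y_v>0\}$.

\textbf{The size of $T$.} We have $\E Y_v=2\delta$ and
\[
\E[Y_v(Y_v-1)]=\delta^2+2\delta\,\E[Z_vw_v]+\delta^2\,\E w_v^2\le6\delta^2\sigma^{1/4}.
\]
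So $\Pr[v\in T]\ge\E Y_v-\E\binom{Y_v}2\ge2\delta(1-3\sigma^{-3/4})$. As $\sigma^{-3/4}=o(\theta)$, it follows that $\E|T|\ge(1+\theta/2)m/\sigma$.

The event $v\in T$ depends only on the $Z_u$ with $u\in B_v\cup\{v\}$ and on randomness private to $v$. It is therefore independent of all but $O_\sigma(1)$ of the other such events, and $\operatorname{Var}|T|=O_\sigma(m)$. Chebyshev's inequality gives $\Pr[|T|<d]=O_\sigma(1/m)$. When $|T|\ge d$, fewer than $m$ items are uncovered, by Lemma~\ref{lm:hall}. Thus
\begin{equation}\label{eq:few}
\E\bigl[n-|\Gamma(T)|\bigr]\le m+O_\sigma(1).
\end{equation}

\textbf{The uncovered items.} Let $i$ be good, and write $x=x_i$. With probability $e^{-x}$ we have $Z_u=0$ for all $u\in A_i$. Condition on this event. For $v\in A_i$ we have $A_i\subseteq B_v$, so the conditional mean of $w_v$ is $e^{-\eta x}$. By Jensen's inequality, the conditional probability that $Z'_v=0$ for all $v\in A_i$ is at least $\exp(-xe^{-\eta x})$.

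We now use $e^{-\eta x}\le1-\eta x/2$, then $x^2\ge x-1/4$, and then $e^z\ge e^{-1}(2+z)$. This gives
\[
\Pr[i\notin\Gamma(T)]\ \ge\ \exp\Bigl(-2x+\frac{\eta x^2}{2}\Bigr)\ \ge\ \frac1e\Bigl(2-\frac\eta8-\Bigl(2-\frac\eta2\Bigr)x\Bigr).
\]
The last expression is negative for $x>2$, so it is a valid lower bound for every item. Summing over the items and using~\eqref{eq:mean}, we obtain
\[
\E\bigl[n-|\Gamma(T)|\bigr]\ge\frac ne\Bigl(2-\frac\eta8-\Bigl(1-\frac\eta4\Bigr)(1+\theta)^2\Bigr)
\ge m\Bigl(1+\frac\eta8-3\theta\Bigr)=m(1+\theta).
\]
For large $m$ this contradicts~\eqref{eq:few}.
\end{proof}

\section{Constructions of Optimal CBCs}\label{sec:exact}

Two of the constructions in this section arrange the items on a circle. For such codes, the next lemma reduces Hall's condition to sets of exactly $d$ servers. We identify $\Z_n$ with $\{0,\ldots,n-1\}$, and intervals are intervals of integers.

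\begin{lemma}\label{lm:ring}
Let $h,L,b$ be positive integers with $3bL\le n$. For $x\in\Z_n$ let $Y_x=x+D_x\subseteq\Z_n$, where $\{0,h\}\subseteq D_x\subseteq[0,L)$ and $D_x$ meets every residue class modulo $h$. Suppose that any $d$ of the sets $Y_x$ cover at least $a+d$ items.

Let $Q=Q_1\cup\cdots\cup Q_b$ have size $a$, where $Q_j$ consists of at most $h$ consecutive integers in $[(3j-1)L,3jL)$. Then the $m=n-a$ sets $Y_x$, $x\notin Q$, are the servers of a CBC with $k=m-d+1$.
\end{lemma}
\begin{proof}
Let $T\subseteq\Z_n\setminus Q$ with $|T|\ge d$, and write $\Gamma(T)=\bigcup_{x\in T}Y_x$. We must show that $|\Gamma(T)|\ge a+|T|$.

Suppose first that $T$ misses $L$ cyclically consecutive elements. After a rotation, $T\subseteq[0,n-L)$, and $Y_x\subseteq[x,n)$ for $x\in T$. List $T$ in decreasing order. The first $d$ sets cover at least $a+d$ items, and each later set $Y_x$ adds the new item $x$.

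Otherwise, for each $j$ there is some $x\in T\cap[(3j-3)L,(3j-2)L)$. For $z\in Q_j$, choose $y\in Y_x$ with $y\equiv z\pmod h$. Then $y<z$. The progression $y,y+h,\ldots,z$ starts in $\Gamma(T)$ and ends outside $T$. Whenever one of its terms is in $T$, the next is in $\Gamma(T)$. Its first term outside $T$ therefore belongs to $\Gamma(T)\setminus T$.

These progressions are disjoint for different $z\in Q$, because they lie in different residue classes or in different intervals $[(3j-3)L,3jL)$. Hence $|\Gamma(T)\setminus T|\ge a$. Since $T\subseteq\Gamma(T)$, the claim follows.
\end{proof}

\subsection{Optimal CBCs from Graphs of Large Girth}

The following greedy construction is in the spirit of Erd\H os and Sachs~\cite{ES}.

\medskip
\textbf{Construction III:}
Let $d\ge2$, $r\ge3$, $a=d(r-2)+1$ and $m\ge(4r)^{3d}$. Put $L=5(4r)^{2d}$. Start with $Y_x=\{x,x+1\}$ for $x\in\Z_n$, and consider the bipartite incidence graph of sets and items. While some $Y_x$ has fewer than $r$ elements, add to it an item of $x+[0,L)$ that has degree less than $4r$ and distance more than $2d$ from $Y_x$. The servers are the sets $Y_x$ with $x\notin\{(3j-1)L:1\le j\le a\}$.

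\begin{lemma}\label{lm:III}
Construction III gives an $(m+a,\,rm,\,m-d+1,\,m)$-CBC.
\end{lemma}
\begin{proof}
Fewer than $2L$ sets meet $x+[0,L)$, so fewer than $L/2$ items of this interval have degree at least $4r$. All degrees are at most $4r$, so fewer than $2(4r)^{2d}<L/2$ items are within distance $2d$ of $Y_x$. The process can therefore always continue.

No cycle of length at most $2d$ is ever present. Any $d$ sets thus span a forest together with their items, and so they cover at least $d(r-1)+1=a+d$ items. Since $3aL\le15dr(4r)^{2d}\le m$, Lemma~\ref{lm:ring} applies with $h=1$ and $b=a$.
\end{proof}

The matching lower bound does not follow from~\eqref{eq:BRR}, and we prove it directly.

\begin{lemma}\label{lm:lower}
If $d\ge2$, $r\ge3$, $a=d(r-2)+1$ and $m\ge d(r+9)$, then $N(m+a,m-d+1,m)\ge rm$.
\end{lemma}
\begin{proof}
Suppose that a CBC has $N<rm$. Call a server \emph{light} if its load is less than $r$, and \emph{heavy} if its load exceeds $r$. Let $F$ be the sum of $r-\text{load}$ over the light servers, and let $H$ be the set of heavy servers. Then $|H|<F$.

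Form a graph on the non-heavy servers by joining two of them when they share an item. Let $K$ be the union of the components that contain a light server, and let $u=|K|\geq1$. Order $K$ so that the light servers come first and every other server shares an item with an earlier one. Each server then adds at most $r-1$ new items. Any $d$ servers cover at least $a+d=d(r-1)+1$ items, so $u<d$. In particular $|H|<F<dr$.

We claim that some component has at least $d$ servers. If not, combine the components into $g$ groups of between $d$ and $2d$ servers, with fewer than $d$ servers left over. The groups contain more than $m-d(r+1)$ servers in total and cover disjoint sets of items. Lemma~\ref{lm:hall} gives $m-d(r+1)+ga<m+a$. Since $d(r+1)<4a$, we get $g\le4$. Hence $m<d(r+9)$, a contradiction.

This large component is disjoint from $K$. Choose a connected set of $d-u$ servers in it. This set covers at most $(d-u)(r-1)+1$ items, while together with $K$ it covers at least $d(r-1)+1$. Therefore $|\Gamma(K)|\ge u(r-1)$, and
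\[
F\le ur-|\Gamma(K)|\le u .
\]
All items of $\Gamma(K)$ lie inside $K\cup H$, which has at most $k-1$ servers. Lemma~\ref{lm:hall} now gives $u(r-1)\le u+|H|<2u$, which is impossible for $r\ge3$.
\end{proof}

Lemmas~\ref{lm:III} and~\ref{lm:lower} give the following theorem.

\begin{theorem}\label{thm:alld}
For $d\ge2$, $r\ge3$ and $m\ge(4r)^{3d}$, we have $N(m+d(r-2)+1,\,m-d+1,\,m)=rm$.
\end{theorem}

\subsection{Optimal CBCs from Sidon Sets and Affine Planes}

For $d=2$ we can treat every $a\geq2$, with an asymptotically sharp condition on $m$. Throughout this subsection $k=m-1$ and $r=\lfloor a/2\rfloor+2$, so that $a\in\{2r-3,2r-4\}$. Put
\[
\nu=0\ \text{ if $a$ is odd},\qquad\nu=\Bigl\lfloor\frac n{r-1}\Bigr\rfloor\ \text{ if $a$ is even}.
\]
Both constructions below have the following property.
\begin{itemize}
\item[(A)] There are $\nu$ pairwise disjoint \emph{short} servers of load $r-1$. All other servers have load $r$. Any two servers share at most one item.
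\end{itemize}
Property (A) implies that $N=rm-\nu$ and that any two servers cover at least $a+2$ items.

The first construction uses the Sidon sets of Erd\H os and Tur\'an~\cite{ET}.

\medskip
\textbf{Construction IV:}
Suppose that $n\ge432r^2$. Let $h=\lceil a/2\rceil$, which is $r-1$ for odd $a$ and $r-2$ for even $a$. Let $M=6h\ge2r$, choose a prime $p$ with $2r<p\le4r$, and put $L=3Mp\le72r^2$. Define
\[
A=\{i+M(i^2\bmod p):1\le i\le r-2\},\qquad D=\{0,h\}\cup(2Mp+A).
\]
If $a$ is even and $x$ is one of the first $\nu$ multiples $0,h+1,2(h+1),\ldots$, let $Y_x=x+[0,h]$. For every other $x\in\Z_n$, let $Y_x=x+D$.

Choose a set $Q_1$ of $h$ consecutive integers in $[2L,3L)$ and a set $Q_2$ of $a-h$ consecutive integers in $[5L,6L)$. If $a$ is even, choose them to avoid the multiples of $h+1$. The servers are the sets $Y_x$ with $x\notin Q_1\cup Q_2$.

\begin{lemma}\label{lm:IV}
Construction IV gives an $(m+a,\,rm-\nu,\,m-1,\,m)$-CBC.
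\end{lemma}
\begin{proof}
The difference of the elements of $A$ with indices $i\ne j$ determines $i-j$, by reduction modulo $M$. It then determines $i^2-j^2$ modulo $p$, hence $i+j$, and hence $i$ and $j$. So the positive differences in $A$ are distinct. The residues $i^2\bmod p$ are distinct too, so these differences lie strictly between $h$ and $Mp$.

The other positive differences in $D$ are $h$ and the numbers $2Mp+\alpha$ and $2Mp+\alpha-h$ for $\alpha\in A$. The latter are distinct and exceed $Mp$. Thus all positive differences in $D$ are distinct. Since $D\subseteq[0,L)$ and $n\ge6L$, two translates of $D$ in $\Z_n$ share at most one item.

The only pair in $x+D$ at cyclic distance at most $h$ is $\{x,x+h\}$. This pair lies in a short server only if that server is $Y_x$. So the whole family $(Y_x)_{x\in\Z_n}$ has property (A), and no short server is deleted. Finally, $D$ meets all residue classes modulo $h$, because $h\mid M$ and $h-1\le r-2$. Lemma~\ref{lm:ring} applies with $d=b=2$.
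\end{proof}

For smaller $n$ we take part of an affine plane, as in~\cite{SG}, but we let the order of the plane exceed $r$.

\medskip
\textbf{Construction V:}
Suppose that $r$ is large and $r^2+6r^{1.525}\le n\le432r^2$. Let $p$ be the largest prime not exceeding $n/r$, and let $g=\lceil n/p\rceil$. Theorem~\ref{thm:bhp} gives
\begin{equation}\label{eq:pg}
r\le\lfloor n/p\rfloor\le g\le r+3r^{0.525}<p\le432r .
\end{equation}
The items are the points $(x,y)\in\F_p^2$, $0\le x,y<p$, with $px+y<n$. They occupy the columns $0,\ldots,g-1$, and all these columns except possibly the last are full.

List the lines of slope $1$, then those of slope $2$, and so on, and take the first $m-\nu$ lines. Their slopes are at most $g$. On a chosen line of slope $\mu$, scan the columns $\mu,\mu+1,\ldots$ modulo $g$. The first $r$ items met form a server.

If $a$ is even, we also need short servers. Let $R=n-p(r-1)$, and mark the point $(\lfloor z/(r-1)\rfloor,\ z\bmod p)$ for each $0\le z<R$. The unmarked items of each row form a server. The marked items of each column that has exactly $r-1$ marks also form a server.

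\begin{lemma}\label{lm:V}
For all sufficiently large $r$, Construction V gives an $(m+a,\,rm-\nu,\,m-1,\,m)$-CBC.
\end{lemma}
\begin{proof}
Suppose that $a$ is even. By~\eqref{eq:pg}, $R=O(r^{1.525})$ and $r-1<p$, so the marked points are distinct and lie in full columns. Row $y$ has one item for each $z\in[0,n)$ congruent to $y$ modulo $p$, and one mark for each such $z\in[0,R)$. It therefore has exactly $r-1$ unmarked items. We get $p+\lfloor R/(r-1)\rfloor=\nu$ disjoint short servers. For either parity of $a$, the servers are subsets of distinct lines, so (A) holds.

At least $\lfloor(m-\nu)/p\rfloor\ge r-5$ parallel classes are used in full. An item in column $x$ is kept on a chosen line of slope $\mu$ through it whenever $(x-\mu)\bmod g<r$. This condition holds for $r$ of the slopes $1,\ldots,g$. So every item has at least $r-(g-r+5)=(1-o(1))r$ copies.

Suppose that a set $T$ of $t\ge2$ servers has $|\Gamma(T)|<a+t$. By (A), $t\geq3$. Any three servers cover at least $3r-6$ items, so $t\ge r-2$. Hence $|\Gamma(T)|<4t$.

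If $|\Gamma(T)|\le0.6rp$, apply Theorem~\ref{thm:vinh} to $\Gamma(T)$ and the lines of $T$. It gives $(r-1)t\le0.6rt+2t\sqrt p$, which is false for large $r$.

Otherwise let $W$ be the set of uncovered items, and let $S$ be the set of servers outside $T$. Then $|S|<|W|$, and $|W|\le gp-0.6rp\le0.5rp$. All items of $W$ lie inside $S$. Theorem~\ref{thm:vinh}, applied to $W$ and the lines of $S$, gives
\[
(1-o(1))r|W|\le(0.5r+\sqrt p)|W|,
\]
which is again false for large $r$.
\end{proof}

We next show that these codes are optimal.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C'$ such that for all $a\ge2$ and $m\ge a^2/4+C'a^{1.525}$,
\[
N(m+a,m-1,m)=\begin{cases}\frac{a+3}{2}\,m&\text{if $a$ is odd,}\\[3pt]
\frac{a+4}{2}\,m-\left\lfloor\frac{2(m+a)}{a+2}\right\rfloor&\text{if $a$ is even.}\end{cases}
\]
\end{theorem}
\begin{proof}
The stated value is $rm-\nu$. Take $C'$ so large that $m\ge2(r+9)$ and $n\ge r^2+6r^{1.525}$ always hold, and that $n\ge432r^2$ for the finitely many $r$ not covered by Lemma~\ref{lm:V}. Lemmas~\ref{lm:IV} and~\ref{lm:V} then give the upper bound.

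For odd $a$, the lower bound is Lemma~\ref{lm:lower} with $d=2$. For even $a$, any two servers of a CBC cover at least $2r-2$ items. If all loads are at least $r-1$, the servers of load $r-1$ are pairwise disjoint, so $N\ge rm-\nu$. If some load is $r-1-j$ with $j\ge1$, all other loads are at least $r-1+j$. Then $N\ge(r-1)m+(m-2)j\ge rm-2\ge rm-\nu$.
\end{proof}

The last theorem shows that the constant $1/4$ cannot be lowered. It also gives a converse to the theorem of Silberstein and G\'al.

\begin{theorem}\label{thm:plane}
Let $q\ge3$ be an integer. If $2q-1<m<q^2-q$, then $N(m+2q-1,m-1,m)>(q+1)m$. Moreover,
\[
N(q^2+q-1,\,q^2-q-1,\,q^2-q)\ge q^3-q,
\]
with equality if and only if there is a projective plane of order $q$.
\end{theorem}
\begin{proof}
Let $m>2q-1$, and consider a CBC with $a=2q-1$, $d=2$ and $N\le(q+1)m$. Any two servers cover at least $2q+1$ items.

Suppose that some server $v$ has load $q+1-j$ with $j\ge1$. All other loads are then at least $q+j$, and the bound on $N$ forces $j=1$. All other loads now equal $q+1$, except that one may equal $q+2$. The servers of load $q+1$ are disjoint from $v$, and a server of load $q+2$ shares at most one item with $v$. So at least $q-1\ge2$ items lie inside $\{v\}$, contrary to Lemma~\ref{lm:hall}.

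Hence all loads equal $q+1$, and any two servers share at most one item. If item $i$ has $c_i$ copies, then $\sum c_i=(q+1)m$ and $\sum c_i(c_i-1)\le m(m-1)$. Therefore
\begin{align*}
0\le\sum_i(c_i-q)(c_i-q+1)&\le m(m-1)-2(q^2-1)m+q(q-1)(m+2q-1)\\
&=\bigl(m-(2q-1)\bigr)\bigl(m-(q^2-q)\bigr).
\end{align*}
Thus $m\ge q^2-q$. This proves both lower bounds.

If $m=q^2-q$, equality holds throughout. Then any two servers share exactly one item, and every $c_i$ is $q-1$ or $q$. Since $m-1=(q+1)(q-2)+1$, each server stores exactly one item with $q$ copies. These items partition the servers into $q-1$ groups of size $q$, and the other items form the blocks of a $\mathrm{TD}(q-1,q)$. A plane of order $q$ exists by Theorem~\ref{thm:shr} if $q>4$, and planes of orders $3$ and $4$ exist in any case.

Conversely, a plane gives a $\mathrm{TD}(q-1,q)$. As in~\cite{SG}, take its points as servers and its blocks and groups as items. Every load is $q+1$, and any two servers share one item. By the Cauchy--Schwarz inequality, $t$ servers cover at least $t(q+1)^2/(q+t)$ items. This number exceeds $2q-2+t$ exactly when $(t-2)(t-q^2+q-1)<2$, which holds for $2\le t\le q^2-q$. So the code is a CBC with $N=q^3-q$.
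\end{proof}

For example, there is no projective plane of order $6$, so $N(41,29,30)>210$.

\begin{thebibliography}{99}\small

\bibitem{AF} V.~L. Alev and U.~A. First, Hypergraph samplers: typical and worst case behavior, arXiv:2601.20039, 2026.

\bibitem{BHP} R.~C. Baker, G.~Harman and J.~Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.

\bibitem{BRR} S.~Bhattacharya, S.~Ruj and B.~Roy, Combinatorial batch codes: a lower bound and optimal constructions, \emph{Adv. Math. Commun.} 6 (2012), 165--174.

\bibitem{BKMS} R.~A. Brualdi, K.~P. Kiernan, S.~A. Meyer and M.~W. Schroeder, Combinatorial batch codes and transversal matroids, \emph{Adv. Math. Commun.} 4 (2010), 419--431.

\bibitem{BT1} Cs. Bujt\'as and Zs. Tuza, Optimal combinatorial batch codes derived from dual systems, \emph{Miskolc Math. Notes} 12 (2011), 11--23.

\bibitem{BT2} Cs. Bujt\'as and Zs. Tuza, Optimal batch codes: many items or low retrieval requirement, \emph{Adv. Math. Commun.} 5 (2011), 529--541.

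\bibitem{DSDY} S.~H. Dau, W.~Song, Z.~Dong and C.~Yuen, Balanced sparsest generator matrices for MDS codes, arXiv:1301.5108, 2013.

\bibitem{ES} P.~Erd\H os and H.~Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

\bibitem{ET} P.~Erd\H os and P.~Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, \emph{J. London Math. Soc.} 16 (1941), 212--215.

\bibitem{IKOS} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky and A.~Sahai, Batch codes and their applications, \emph{Proc. 36th ACM STOC} (2004), 262--271.

\bibitem{PSW} M.~B. Paterson, D.~R. Stinson and R.~Wei, Combinatorial batch codes, \emph{Adv. Math. Commun.} 3 (2009), 13--27.

\bibitem{RT} J.~Radhakrishnan and A.~Ta-Shma, Bounds for dispersers, extractors, and depth-two superconcentrators, \emph{SIAM J. Discrete Math.} 13 (2000), 2--24.

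\bibitem{ST} C.~Shangguan and I.~Tamo, Sparse hypergraphs with applications to coding theory, \emph{SIAM J. Discrete Math.} 34 (2020); arXiv:1902.05903.

\bibitem{SJZ} Y.~Shen, D.~Jia and G.~Zhang, The results on optimal values of some combinatorial batch codes, \emph{Adv. Math. Commun.} 12 (2018).

\bibitem{Shr} S.~S. Shrikhande, A note on mutually orthogonal Latin squares, \emph{Sankhy\=a Ser. A} 23 (1961), 115--116.

\bibitem{SG} N.~Silberstein and A.~G\'al, Optimal combinatorial batch codes based on block designs, \emph{Des. Codes Cryptogr.} 78 (2016), 409--424; arXiv:1312.5505.

\bibitem{Vinh} L.~A. Vinh, The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields, \emph{European J. Combin.} 32 (2011), 1177--1181.

\bibitem{ZYS} H.~Zhang, E.~Yaakobi and N.~Silberstein, Multiset combinatorial batch codes, \emph{Des. Codes Cryptogr.} 86 (2018); arXiv:1701.02708.

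\end{thebibliography}
\end{document}
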